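\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\unn}{\{1,\ldots,n\}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Piv}{Piv}

\begin{document}

\title{Why do common influences force a gap in the BK inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tesio's lower bound on the gap in the BK inequality in terms of influences. It uses a negatively correlated coupling, a martingale expansion, and the inequalities of Jensen and Cauchy--Schwarz. The resulting bound has explicit constants and a better dependence on the bias. We also recover Tesio's second bound, which involves symmetric disjoint pivots.
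\end{abstract}

\section{Introduction}

Let $\mu_p$ be the Bernoulli product measure on $\Omega=\{0,1\}^n$, where $n\geq1$ and $0<p<1$. Put $q=1-p$ and $m=\min(p,q)$. Throughout, $A$ and $B$ are increasing events, that is, subsets of $\Omega$ which are closed upwards for the coordinatewise order.

\begin{definition}[Witnesses and disjoint testimony]
A set $I\subseteq\unn$ is a witness for $A$ in $x$ if $A$ contains all the configurations that agree with $x$ on $I$. The disjoint testimony $A\boxtimes B$ is the set of pairs $(x,y)\in A\times B$ such that some witness for $A$ in $x$ is disjoint from some witness for $B$ in $y$. The disjoint occurrence is $A\circ B=\{x:(x,x)\in A\boxtimes B\}$.
\end{definition}

\noindent
We study the two gaps
\[
\Delta_{\mathrm{BK}}\,=\,\mu_p(A)\mu_p(B)-\mu_p(A\circ B)\,,
\qquad
D\,=\,\mu_p(A)\mu_p(B)-\mu_p\otimes\mu_p(A\boxtimes B)\,.
\]
Clearly $D\geq0$. The inequality of van den Berg and Kesten \cite{BK} says that $\Delta_{\mathrm{BK}}\geq0$, and its strengthened form (see \cite{CT}) says that $\Delta_{\mathrm{BK}}\geq D$. We reprove both in section~\ref{sec:identities}.

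\begin{definition}[Influences]
Let $x(i\leftarrow\varepsilon)$ be $x$ with its $i$-th coordinate replaced by $\varepsilon$. We set
\[
\Piv(i,A)=\{x:\ x(i\leftarrow1)\in A,\ x(i\leftarrow0)\notin A\}\,,
\qquad
\Inf_i(A)=\mu_p\bigl(\Piv(i,A)\bigr)\,.
\]
\end{definition}

\noindent
The bounds are expressed with the quantities
\[
\I=\sum_{i=1}^n\Inf_i(A)\Inf_i(B)\,,\qquad
R=\sqrt{\mu_p(A)\mu_p(B)}\,,\qquad
\sigma=R\sqrt{(1-\mu_p(A))(1-\mu_p(B))}\,.
\]
Tesio \cite[theorem~1.4]{Tesio} proved the following counterpart of Talagrand's quantitative FKG inequality \cite{Talagrand}: for a universal constant $c>0$,
\begin{equation}
\label{eq:tesio}
\Delta_{\mathrm{BK}}\,\geq\,D\,\geq\,c\,\frac{m^2}{pq\,B(p)}\,R\,\varphi\Bigl(\frac{pq\,\I}{R}\Bigr)\,,
\end{equation}
where
\[
\varphi(s)=\frac{s}{\log(e/s)}\,,\qquad
B(p)=\frac{q-p}{2pq(\log q-\log p)}\,,\qquad B(1/2)=1\,,
\]
and the bound is read as zero when $\I=0$. Our purpose is to give an elementary proof of \eqref{eq:tesio}. It yields a stronger statement.

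\begin{theorem}
\label{thm:influence}
Let $A,B$ be increasing events with $\I>0$. Then $pq\,\I\leq\sigma$ and
\[
\Delta_{\mathrm{BK}}\,\geq\,D\,\geq\,
\frac{m^2\,\I}{2+16\log\bigl(\sigma/(pq\,\I)\bigr)}\,.
\]
\end{theorem}

\noindent
The right-hand side of \eqref{eq:tesio} equals $c\,m^2\I/\bigl[B(p)\log(eR/(pq\,\I))\bigr]$. We have $\sigma\leq R$, and $B(p)\geq1/(2\sqrt{pq})\geq1$ because the logarithmic mean dominates the geometric mean. So theorem~\ref{thm:influence} gives \eqref{eq:tesio} with $c=1/16$, for all $p$ and $n$. It also shows that the factor $B(p)$, which is of order $1/(m\log(1/m))$, can be deleted.

The second result of \cite{Tesio} involves a notion from \cite{CT}.

\begin{definition}[Symmetric disjoint pivot]
\label{def:sdp}
Fix $i$, and let $F_{\varepsilon\eta}(x,y)$ be the indicator that $(x(i\leftarrow\varepsilon),y(i\leftarrow\eta))$ lies in $A\boxtimes B$. We call $i$ a symmetric disjoint pivot in $(x,y)$ when $F_{10}=F_{01}=1$ and $F_{00}=0$. The probability of this event under $\mu_p\otimes\mu_p$ is denoted by $\pi_i$, and we set $\rho_i=\Inf_i(A)\Inf_i(B)+\pi_i$.
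\end{definition}

\begin{theorem}
\label{thm:sdp}
Let $A,B$ be increasing events such that $z=m^2\|\rho\|_2$ is positive. Then
\[
\Delta_{\mathrm{BK}}\,\geq\,D\,\geq\,\frac{z}{\sqrt{8\log(2R/z)}}\,.
\]
\end{theorem}

\noindent
This is \cite[theorem~1.6]{Tesio}, where the denominator is $12\sqrt{\log(6R/z)}$. For this second bound we keep Tesio's idea and only shorten the computations. The new argument is the proof of theorem~\ref{thm:influence}.

Tesio proves \eqref{eq:tesio} by Talagrand's method. A hypercontractive tail bound of Keller and Kindler \cite{KK} leads, through a level-set argument, to an estimate on the second Fourier level. That estimate then absorbs the error term in an induction on the dimension. For the FKG inequality on the uniform cube, Kalai, Keller and Mossel \cite{KKM} replaced the induction by a comparison with weakly correlated configurations, at the price of estimates on all Fourier levels. Eldan \cite{Eldan} proved second-order refinements by stochastic calculus, and Chang, Li, Wang and Wang \cite{CLWW} recently obtained them from complex hypercontractivity and Riesz transforms. To return from these refinements to Talagrand's inequality, one still has to bound the second level. The proof below needs no estimate on Fourier levels, no tail bound, no hypercontractivity theorem and no induction. It also proves Talagrand's inequality itself.

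Several of its ideas come from earlier work. We take the use of a weak correlation from \cite{KKM}. Radhakrishnan and Tassion \cite{RT} studied disjoint occurrence at $p=1/2$ by interpolating between couplings. Our lemma~\ref{lem:blocks} is an elementary substitute for reverse hypercontractivity \cite{Borell,MOS}, which was applied to other correlation bounds in \cite{KMS,Chang}. Our final summation over the coordinates has the same form as one used in \cite{CLWW} for the third Fourier level, with martingale coefficients in place of Riesz transforms. What we add is the observation that, for these coefficients, one finite inequality bounds the whole gap.

Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:identities} gives two identities and section~\ref{sec:estimate} gives the analytic lemma. The theorems are proved in section~\ref{sec:proofs}, and their sharpness is discussed in section~\ref{sec:examples}.

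\section{Proof strategy}
\label{sec:strategy}

Disjoint witnesses are easier to find when the two configurations tend to be open at different places. Hence $D$ is at least the amount by which the probability of $A\times B$ drops when we correlate $x$ and $y$ negatively on a set $S$ of coordinates. A martingale expansion writes this drop as a sum of non-negative terms, one for each $i\in S$. The $i$-th term is $m^2$ times the mean of $u_i(x)v_i(y)$, where $u_i$ and $v_i$ are conditional probabilities that $i$ is pivotal.

For independent $x$ and $y$, this mean would be $\Inf_i(A)\Inf_i(B)$. To stay near this value, we split the coordinates into $k$ blocks and let $S$ be one of them. A probability density whose $L^2$-norm is $e^L$ has entropy at most $2L$, and independent blocks have to share this entropy. When $k$ is a large multiple of $L$, conditioning on a typical block therefore changes little. We lose a factor $k$ by keeping only one block, and this is the logarithm in the theorem.

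\section{Exact coupling identities}
\label{sec:identities}

For $t=(t_1,\ldots,t_n)\in[-m^2,pq]^n$, let $\nu_t$ be the probability measure on $\Omega\times\Omega$ under which the pairs $(x_i,y_i)$ are independent and take the values
\[
(1,1),\ (1,0),\ (0,1),\ (0,0)
\quad\text{with probabilities}\quad
p^2+t_i,\ \ pq-t_i,\ \ pq-t_i,\ \ q^2+t_i\,.
\]
Both $x$ and $y$ have law $\mu_p$, and $t_i$ is the covariance of $x_i$ and $y_i$. We have $\nu_0=\mu_p\otimes\mu_p$, while $t=(pq,\ldots,pq)$ gives the diagonal coupling $x=y$. The four probabilities at $t_i=-m^2$ are the weights in Tesio's recursion \cite[proposition~3.2]{Tesio}.

The first identity is the classical splitting argument for the BK inequality, in the exact form found in \cite{RT,CT}.

\begin{lemma}
\label{lem:splitting}
For every $i$ and $t$,
\[
\frac{\partial}{\partial t_i}\,\nu_t(A\boxtimes B)
\,=\,-\,\nu_t(i\text{ is a symmetric disjoint pivot})\,\leq\,0\,.
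\]
\end{lemma}

\begin{proof}
The functions $F_{\varepsilon\eta}$ of definition~\ref{def:sdp} do not depend on $(x_i,y_i)$, so the derivative is
\begin{equation}
\label{eq:slope}
\int(F_{11}-F_{10}-F_{01}+F_{00})\,d\nu_t\,.
\end{equation}
A witness for an increasing event remains a witness when a coordinate is opened. Thus $F_{\varepsilon\eta}$ is non-decreasing in $\varepsilon$ and $\eta$. If $F_{11}=1$, one of the two disjoint witnesses avoids $i$, and we may close $i$ in the corresponding configuration. Hence $F_{11}=\max(F_{10},F_{01})$. The integrand is therefore $F_{00}-\min(F_{10},F_{01})$, which is $-1$ when $i$ is a symmetric disjoint pivot and $0$ otherwise.
\end{proof}

\noindent
Comparing the diagonal coupling with $\nu_0$ gives $\Delta_{\mathrm{BK}}\geq D$. If all the $t_i$ are non-positive, the lemma gives $\nu_0(A\boxtimes B)\leq\nu_t(A\boxtimes B)\leq\nu_t(A\times B)$. Therefore
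\begin{equation}
\label{eq:drop}
D\,\geq\,\mu_p(A)\mu_p(B)-\nu_t(A\times B)
\qquad\text{for all }t\in[-m^2,0]^n\,.
\end{equation}
The right-hand side is computed by the usual martingale formula for a covariance. Define
\[
u_i(x)=\mu_p\bigl(\Piv(i,A)\mid x_1,\ldots,x_{i-1}\bigr)\,,
\qquad
v_i(y)=\mu_p\bigl(\Piv(i,B)\mid y_1,\ldots,y_{i-1}\bigr)\,.
\]
These functions are non-negative, with means $\Inf_i(A)$ and $\Inf_i(B)$. On $\Omega\times\Omega$, we always regard $u_i$ as a function of $x$ and $v_i$ as a function of $y$. Their $L^2$-norms are the same under every $\nu_t$.

\begin{lemma}
\label{lem:martingale}
For every $t$,
\begin{equation}
\label{eq:covariance}
\nu_t(A\times B)-\mu_p(A)\mu_p(B)\,=\,\sum_{i=1}^n t_i\int u_iv_i\,d\nu_t\,.
\end{equation}
Moreover,
\begin{equation}
\label{eq:energy}
\I\,\leq\,\sum_{i=1}^n\|u_i\|_2\|v_i\|_2\,\leq\,\frac{\sigma}{pq}\,.
\end{equation}
\end{lemma}

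\begin{proof}
As $A$ is increasing, $\mu_p(A\mid x_1,\ldots,x_i)$ is an affine function of $x_i$ with slope $u_i(x)$. Its difference with $\mu_p(A\mid x_1,\ldots,x_{i-1})$ is thus $(x_i-p)u_i(x)$. Summing over $i$, and doing the same for $B$, we get
\[
\1_A(x)-\mu_p(A)=\sum_{i}(x_i-p)\,u_i(x)\,,
\qquad
\1_B(y)-\mu_p(B)=\sum_{j}(y_j-p)\,v_j(y)\,.
\]
Multiply the two sums and integrate against $\nu_t$. A term with $i<j$ vanishes, since $y_j-p$ is centered and independent of the product of the other factors. The case $i>j$ is symmetric. The terms with $i=j$ give \eqref{eq:covariance}, because $(x_i,y_i)$ is independent of $u_iv_i$.

For the pair $(A,A)$ and the diagonal coupling, \eqref{eq:covariance} reads $\mu_p(A)(1-\mu_p(A))=pq\sum_i\|u_i\|_2^2$. The same holds for $B$, and Cauchy--Schwarz gives the upper bound in \eqref{eq:energy}. The lower bound holds because a mean is at most the $L^2$-norm.
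\end{proof}

\section{An analytic estimate}
\label{sec:estimate}

Two non-negative functions may have disjoint supports. The next lemma says that their conditional expectations on many independent sigma-fields must nevertheless overlap on average. The first half of the proof is a form of the classical superadditivity of relative entropy.

\begin{lemma}
\label{lem:blocks}
Let $\F_1,\ldots,\F_k$ be independent sigma-fields on a finite probability space. Let $a,b$ be non-negative random variables with $w=\E[a]\,\E[b]>0$, and set $a_j=\E[a\mid\F_j]$, $b_j=\E[b\mid\F_j]$. Then
\[
\frac1k\sum_{j=1}^k\E[a_jb_j]\,\geq\,
w\left(1-\frac4k\log\frac{\|a\|_2\|b\|_2}{w}\right).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $\E[a]=\E[b]=1$. Let $\Q$ be the probability measure with density $a$. Its density on $\F_j$ is $a_j$, so $\Q(a_j>0)=1$ and $\E\sqrt{a_j}=\E_\Q[1/\sqrt{a_j}]$. We apply in turn the bound $1-1/s\leq\log s$, Jensen's inequality and Cauchy--Schwarz:
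\begin{equation}
\label{eq:sharing}
\sum_{j=1}^k\bigl(1-\E\sqrt{a_j}\bigr)
\,\leq\,\E_\Q\bigl[\log\sqrt{a_1\cdots a_k}\,\bigr]
\,\leq\,\log\E\bigl[a\sqrt{a_1\cdots a_k}\,\bigr]
\,\leq\,\log\|a\|_2\,.
\end{equation}
The last step uses $\E[a_1\cdots a_k]=1$, which follows from independence. The same estimate holds for $b$. Next,
\[
a_jb_j+a_j+b_j+5-4\sqrt{a_j}-4\sqrt{b_j}
\,=\,\bigl(\sqrt{a_jb_j}-1\bigr)^2+\bigl(\sqrt{a_j}+\sqrt{b_j}-2\bigr)^2\,\geq\,0\,.
\]
Taking expectations, with $\E[a_j]=\E[b_j]=1$, gives
\[
\E[a_jb_j]\,\geq\,1-4\bigl(1-\E\sqrt{a_j}\bigr)-4\bigl(1-\E\sqrt{b_j}\bigr)\,.
\]
It remains to average over $j$ and to apply \eqref{eq:sharing} to $a$ and to $b$.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

We have already shown that $\Delta_{\mathrm{BK}}\geq D$, so only the lower bounds on $D$ are left.

\subsection{The bound in terms of influences}
\label{sec:influence}

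\begin{proof}[Proof of theorem~\ref{thm:influence}]
Set $L=\log(\sigma/(pq\,\I))$. By \eqref{eq:energy}, we have $L\geq0$. Let $\P$ be the measure $\nu_t$ with all the $t_i$ equal to $-m^2$, and let $\E$ be its expectation. For $S\subseteq\unn$, let $\F_S$ be generated by the pairs $(x_l,y_l)$ with $l\in S$, and put
\[
C_i(S)\,=\,\E\bigl[\,\E[u_i\mid\F_S]\;\E[v_i\mid\F_S]\,\bigr]\,\geq\,0\,.
\]
Since $u_i$ and $v_i$ do not involve the $i$-th pair, $C_i(S)$ depends only on $S\setminus\{i\}$.

Take $t=-m^2\1_S$. Under $\nu_t$, the pairs indexed by $S$ have the same law as under $\P$, and given these pairs, all the remaining bits of $x$ and $y$ are independent with parameter $p$. Integrating out these bits shows that $\int u_iv_i\,d\nu_t=C_i(S)$. So \eqref{eq:drop} and \eqref{eq:covariance} give
\begin{equation}
\label{eq:oneblock}
D\,\geq\,m^2\sum_{i\in S}C_i(S)\qquad\text{for every }S\subseteq\unn\,.
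\end{equation}

Let $k=\lfloor8L\rfloor+1$ and $w_i=\Inf_i(A)\Inf_i(B)$. For any partition $S_1,\ldots,S_k$ of $\unn$, with empty blocks allowed, the sigma-fields $\F_{S_j}$ are independent under $\P$. We apply lemma~\ref{lem:blocks} to $(u_i,v_i)$ for each $i$ with $w_i>0$, and discard the other indices:
\begin{equation}
\label{eq:allblocks}
\frac1k\sum_{j=1}^k\sum_{i=1}^nC_i(S_j)
\,\geq\,\I-\frac4k\sum_{i:\,w_i>0}w_i\log\frac{\|u_i\|_2\|v_i\|_2}{w_i}
\,\geq\,\I-\frac{4L}{k}\,\I\,\geq\,\frac{\I}{2}\,.
\end{equation}
The second step is Jensen's inequality with the weights $w_i/\I$, followed by \eqref{eq:energy}.

Finally, assign each coordinate to one of the $k$ blocks uniformly and independently, and write $\langle\cdot\rangle$ for the average over this choice. The event $\{i\in S_j\}$ has probability $1/k$ and is independent of $S_j\setminus\{i\}$, hence of $C_i(S_j)$. Summing \eqref{eq:oneblock} over the blocks and using \eqref{eq:allblocks}, we obtain
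\[
kD\,\geq\,m^2\sum_{j=1}^k\sum_{i=1}^n\bigl\langle\1_{\{i\in S_j\}}\,C_i(S_j)\bigr\rangle
\,=\,m^2\,\Bigl\langle\frac1k\sum_{j=1}^k\sum_{i=1}^nC_i(S_j)\Bigr\rangle
\,\geq\,\frac{m^2\,\I}{2}\,.
\]
As $2k\leq2+16L$, the theorem follows.
\end{proof}

\subsection{The bound in terms of symmetric disjoint pivots}

As in \cite{Tesio}, we test the event $\mathcal E=(A\times B)\setminus(A\boxtimes B)$ against a sum of independent variables. We use Hoeffding's lemma \cite{Hoeffding}: if $\xi$ is centered and $|\xi|\leq1$, then the mean of $e^{\lambda\xi}$ is at most $e^{\lambda^2/2}$ for every real $\lambda$.

\begin{proof}[Proof of theorem~\ref{thm:sdp}]
Under $\nu_0$, the variables $\xi_i=(x_i-p)(y_i-p)/\max(p,q)^2$ are independent, centered and bounded by $1$ in absolute value. The density of $\nu_t$ with respect to $\nu_0$ is $\prod_i(1+t_i\xi_i/m^2)$. Lemmas~\ref{lem:splitting} and~\ref{lem:martingale} therefore give
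\[
\int_{\mathcal E}\xi_i\,d\nu_0
\,=\,m^2\,\frac{\partial}{\partial t_i}\Big|_{t=0}\bigl(\nu_t(A\times B)-\nu_t(A\boxtimes B)\bigr)
\,=\,m^2\rho_i\,.
\]
So $G=\sum_i\rho_i\xi_i/\|\rho\|_2$ satisfies $\int_{\mathcal E}G\,d\nu_0=z$, and in particular $D=\nu_0(\mathcal E)>0$. By Jensen's inequality on $\mathcal E$, then independence and Hoeffding's lemma,
\[
D\,e^{\lambda z/D}\,\leq\,\int e^{\lambda G}\,d\nu_0\,\leq\,e^{\lambda^2/2}\,.
\]
The choice $\lambda=z/D$ yields $z^2\leq2D^2\log(1/D)$. Since $\log(1/D)\leq2/\sqrt D$ and $D\leq R^2$, this implies $z^2\leq4R^2\sqrt D$, that is, $1/D\leq(2R/z)^4$. Inserting this in the logarithm gives $z^2\leq8D^2\log(2R/z)$.
\end{proof}

\section{Examples and sharpness}
\label{sec:examples}

\paragraph{The AND event.}
Let $p\leq1/2$ and $A=B=\{(1,\ldots,1)\}$. Then $A\boxtimes B$ is empty, and
\[
\Delta_{\mathrm{BK}}=D=p^{2n}\,,\qquad
m^2\,\I=np^{2n}\,,\qquad
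L=\log\frac{\sigma}{pq\,\I}=\log\frac{1-p^n}{nq\,p^{n-1}}\,.
\]
For fixed $p$, we have $L\sim n\log(1/p)$ as $n\to\infty$. The denominator in theorem~\ref{thm:influence} thus cannot be replaced by a function which is $o(L)$.

For $n=1$, we have $L=0$, and the theorem gives $p^2/2$ for a true gap of $p^2$. So the factor $m^2$ has the right order throughout $p\leq1/2$. In the same example, \eqref{eq:tesio} gives only the order $p^3\log(1/p)$ as $p\to0$. We make no claim of optimality as $p\to1$.

\paragraph{Positive correlation.}
Reversing the sign of the coupling turns our argument into a proof of Talagrand's inequality. If $A\boxtimes B$ is replaced by $A\times B$, the integrand in \eqref{eq:slope} becomes $\1_{\Piv(i,A)}(x)\1_{\Piv(i,B)}(y)$, so $\nu_t(A\times B)$ is non-decreasing in each $t_i$. Define $C_i(S)$ with the diagonal coupling in the role of $\P$. Taking $t=pq\,\1_S$ in \eqref{eq:covariance} gives
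\[
\mu_p(A\cap B)-\mu_p(A)\mu_p(B)\,\geq\,\nu_t(A\times B)-\mu_p(A)\mu_p(B)\,=\,pq\sum_{i\in S}C_i(S)\,.
\]
With this in place of \eqref{eq:oneblock}, the rest of section~\ref{sec:influence} applies unchanged. For every $p$, and whenever $\I>0$, we obtain
\[
\mu_p(A\cap B)-\mu_p(A)\mu_p(B)\,\geq\,\frac{pq\,\I}{2+16\log\bigl(\sigma/(pq\,\I)\bigr)}\,\geq\,\frac1{16}\,\varphi(pq\,\I)\,.
\]
The case $p=1/2$ is the main theorem of \cite{Talagrand}.

\end{document}
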